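\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=purple,linkcolor=purple}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title[A Short Proof of the Baron--Loepp Theorem]{A Short Proof of the Baron--Loepp Theorem on Finite Posets in the Spectra of Noetherian UFDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baron and Loepp determined which finite posets $X$ have a saturated embedding into the spectrum of a local Noetherian UFD of dimension $\dim(X)$. We give a short proof of their theorem that uses only textbook commutative algebra. It rests on one explicit construction: after adjoining indeterminates, every local Noetherian ring $R$ containing a field has the form $A/tA$, where $A$ is a local Noetherian domain and $t\neq 0$. If $R$ is a domain, then $A$ is a UFD.
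\end{abstract}

\maketitle

\section{Introduction}

The prime ideals of a Noetherian ring form a partially ordered set (poset) under inclusion, and it is an old problem to describe the posets that arise in this way. Even their finite subsets can be surprising. Nagata \cite{Nagata} found a Noetherian local domain that is not catenary, so that two saturated chains of prime ideals with the same endpoints have different lengths. Ogoma \cite{Ogoma} later found a normal example, and Heitmann \cite{HeitmannUFD} found one that is a unique factorization domain (UFD).

Saturated embeddings, defined in Section \ref{prelims}, measure how far this behavior can go. Heitmann \cite{HeitmannNoncatenary} showed that every finite poset has a saturated embedding into the spectrum of a Noetherian domain, and Doering and Lequain \cite{DL} obtained a refinement by gluing maximal ideals. Colbert and Loepp \cite{CL} showed that the domain can be taken to be a UFD, at the cost of raising its dimension well above that of the poset. Baron and Loepp \cite[Theorem 8.1]{BL} then determined when the two dimensions can agree. The purpose of this article is to give a simpler proof of their result.

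\medskip

\noindent{\bf Main Theorem} (Theorem \ref{main}). A finite poset $X$ has a saturated embedding into the spectrum of a local (Noetherian) UFD $A$ with $\dim(A)=\dim(X)$ if and only if:
\begin{enumerate}
\item $X$ has a least element and a greatest element, and
\item every element of $X$ that covers an element of height one has height two.
\end{enumerate}

\medskip

The difficulty lies in constructing $A$. The proof in \cite{BL}, which is the only earlier one we know of, first reduces a poset to a point by splittings and retractions. It reverses these moves on rings by means of the Growing Theorem of \cite{CL} and the Gluing Theorem of \cite{Gluing}. It then builds a domain with controlled depth and associated primes, and finds $A$ inside that domain by a transfinite construction based on \cite{HeitmannUFD}, \cite{CL} and \cite{Bonat}.

We replace all of these constructions by one, Theorem \ref{lift}. Given a local ring $R$ containing a field, it produces a local domain $A$ and a nonzero $t\in A$ with $A/tA\cong R(Z)$, where $R(Z)$ is a localized polynomial ring over $R$. The ring $A$ is a localization of the intersection of a polynomial ring with a Laurent polynomial ring, and it is a UFD whenever $R$ is a domain. We use this in two steps. Applied to reduced rings, it adds one minimal element at a time to a poset of prime ideals, and so realizes $X$ with its height one elements deleted. Applied once more to the resulting domain, it gives a UFD, together with prime elements that restore the deleted elements. No completions, cardinality estimates or transfinite recursion are needed, and the argument works over any field. We do not recover the separate result of \cite{BL} on quasi-excellent rings.

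Several of the ideas have earlier sources. The closest precedent for Theorem \ref{lift} is the work of Heinzer, Rotthaus and Wiegand \cite{HRW}. Building on a construction of Heitmann, they show that certain subrings of a $t$-adic completion are Noetherian by checking flatness after inverting $t$. We use the same principle, and our change of variables \eqref{w} imitates the recursion for the tails of a power series. The simplification comes from taking the tails to be indeterminates, which makes the required flatness automatic. Building the poset from the top down follows \cite{CL}. Keeping track of coheights, choosing generators for the height one primes by prime avoidance, and the proof of necessity all follow \cite{BL}.

Section \ref{prelims} collects definitions and standard facts. Section \ref{domains} contains the construction, Section \ref{rings} uses it to realize finite posets in local rings, and Section \ref{characterization} proves the Main Theorem.

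\vspace{.2cm}

\noindent{\bf Notation and Conventions}. Rings are commutative with identity. Posets are nonempty, and their elements are also called nodes. A ring with exactly one maximal ideal is \emph{quasi-local}, and it is \emph{local} if it is also Noetherian. We write $(R,M)$ to name the maximal ideal. The \emph{coheight} of $P\in\Spec(R)$ is $\dim(R/P)$. Throughout, $k$ is an arbitrary fixed field.

\section{Poset and Ring Preliminaries}\label{prelims}

In this section, we fix terminology, list the facts that we quote, and describe the effect of adjoining indeterminates to a local ring.

\begin{definition}
Let $X$ be a poset and let $x,y\in X$. The \emph{dimension} $\dim(X)$ is the supremum of the lengths $n$ of chains $x_0<\dots<x_n$ in $X$. The \emph{height} $\height(x)$ is the same supremum over chains ending at $x$. We put $x^{\uparrow}=\{u\in X\mid u\geq x\}$. The node $y$ \emph{covers} $x$ if $x<y$ and no node lies strictly between them.
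\end{definition}

\begin{definition}
A map of posets $\phi:X\longrightarrow Y$ is a \emph{poset embedding} if $x\leq y$ is equivalent to $\phi(x)\leq\phi(y)$. It is a \emph{saturated embedding} if, in addition, $\phi(y)$ covers $\phi(x)$ in $Y$ whenever $y$ covers $x$ in $X$. A saturated embedding is \emph{dimension-preserving} if $\dim(X)=\dim(Y)$.
\end{definition}

A composite of saturated embeddings is a saturated embedding. If $A\longrightarrow B$ is a surjection of rings, then taking inverse images is a saturated embedding $\Spec(B)\longrightarrow\Spec(A)$ that preserves coheights.

Apart from prime avoidance and the elementary properties of flat modules and UFDs, we use only the following facts, all of which can be found in \cite{Matsumura}.
\begin{enumerate}
\item[(F1)] (Cohen) A ring whose prime ideals are all finitely generated is Noetherian.
\item[(F2)] A flat local homomorphism $A\longrightarrow B$ of quasi-local rings is injective, and $IB\cap A=I$ for every ideal $I$ of $A$. In particular, $A$ is Noetherian if $B$ is.
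\item[(F3)] If $(A,M)\longrightarrow (B,N)$ is a flat local homomorphism of local rings and $MB=N$, then $\dim(A)=\dim(B)$.
\item[(F4)] (Krull) If $P$ is a prime ideal of a Noetherian domain $A$ and $0\neq t\in P$, then $\height(P)=\height(P/tA)+1$.
\item[(F5)] (Nagata) If $t$ is a prime element of a Noetherian domain $A$ and $A[1/t]$ is a UFD, then $A$ is a UFD.
\end{enumerate}

For a local ring $(R,M)$ and a possibly infinite set $Z$ of indeterminates, let
\[
R(Z)=R[Z]_{MR[Z]}.
\]
This ring is quasi-local with maximal ideal $MR(Z)$ and is flat over $R$. For every proper ideal $I$ of $R$ we have $R(Z)/IR(Z)=(R/I)(Z)$. The next lemma is well known (see \cite{GH} for the Noetherian property), and we include its short proof.

\begin{lemma}\label{variables}
The ring $R(Z)$ is Noetherian, and $P\mapsto PR(Z)$ is a saturated embedding $\Spec(R)\longrightarrow\Spec(R(Z))$ that preserves heights and coheights.
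\end{lemma}

\begin{proof}
Each $PR(Z)$ is prime, and the map is a poset embedding by (F2). Suppose first that $R(Z)$ is Noetherian, as it is when $Z$ is finite. If $I$ is an ideal contained in a prime ideal $Q$ of $R$, then (F3) applied to $(R/I)_Q\longrightarrow (R(Z)/IR(Z))_{QR(Z)}$ gives
\[
\height\bigl(QR(Z)/IR(Z)\bigr)=\height(Q/I).
\]
Hence heights, coheights and covers are preserved.

It remains to show that $R(Z)$ is always Noetherian. It is the directed union of the rings $R(F)$ with $F\subseteq Z$ finite. Let $P\in\Spec(R(Z))$ and put $P_F=P\cap R(F)$. Since $\height(P_F)\leq\dim(R(F))=\dim(R)$, we can choose $F$ with $\height(P_F)$ as large as possible. For finite $G\supseteq F$ we have $R(G)=R(F)(G\setminus F)$, so $P_FR(G)$ is a prime ideal of height $\height(P_F)$. It is contained in $P_G$, and therefore equals $P_G$ by the choice of $F$. Thus $P=P_FR(Z)$ is finitely generated, and (F1) applies.
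\end{proof}

\section{Local Domain and UFD Construction}\label{domains}

We now give the construction on which the paper rests. Informally, it places a new zero ideal directly below all of the minimal prime ideals of a given local ring.

\begin{theorem}\label{lift}
Let $(R,M)$ be a local ring containing $k$. Then there are a set $Z$ of indeterminates, a local domain $A$ containing $k$, a nonzero element $t\in A$, and a surjective $k$-algebra homomorphism $\pi:A\longrightarrow R(Z)$ with kernel $tA$. If $R$ is a domain, then moreover:
\begin{enumerate}
\item $A$ is a UFD, and
\item there are pairwise nonassociate prime elements $p_r\in A$, indexed by $r\in M\setminus\{0\}$, such that $\pi(p_r)=r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take indeterminates $t$ and $Z=\{z_{r,i}\mid r\in R,\ i\geq1\}$, and let $T=R[t,Z]$. Put $z_{r,0}=r$, and let $W$ be the family of elements
\begin{equation}\label{w}
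w_{r,i}=z_{r,i}+tz_{r,i+1}\qquad(r\in R,\ i\geq0).
\end{equation}
Over $R[t,t^{-1}]$, the substitution $z_{r,i+1}\mapsto w_{r,i}$ is a triangular change of variables with the unit $t$ on the diagonal. Hence $T[1/t]$ is a polynomial ring over $R[t,t^{-1}]$ in the variables $W$. Inside it, define
\[
D=k[t,t^{-1}][W]\qquad\text{and}\qquad C=D\cap T.
\]
Then $D$ is a UFD and $T[1/t]=R\otimes_kD$. The domain $C$ contains $k$, $t$ and $W$, so $C[1/t]=D$.

We first compare $C$ and $T$ modulo $t$. If $b\in T$ and $tb\in C$, then $b\in D\cap T=C$. Also, $w_{r,i}\equiv z_{r,i}\pmod{tT}$, so the image of $C$ in $T/tT=R[Z]$ contains both $R$ and $Z$. Therefore
\begin{equation}\label{modt}
C\cap tT=tC\qquad\text{and}\qquad C+tT=T.
\end{equation}
In particular, $C/tC=R[Z]$.

By \eqref{modt}, multiplication by $t$ is bijective on the $C$-module $T/C$. Thus
\[
T/C\;\cong\;(T/C)[1/t]\;=\;T[1/t]/D\;\cong\;(R/k)\otimes_kD,
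\]
where $R/k$ is the quotient vector space. The last module is free over $D=C[1/t]$, hence flat over $C$. As $C$ and $T/C$ are flat $C$-modules, so is $T$.

Let $N$ be the prime ideal $(M,t)T$, and define
\[
A=C_{N\cap C}.
\]
The homomorphism $A\longrightarrow T_N$ is flat and local, and $T_N=\bigl(R[t]_{(M,t)}\bigr)(Z)$ is Noetherian by Lemma \ref{variables}. By (F2), the domain $A$ is Noetherian. The image of $N\cap C$ in $C/tC=R[Z]$ is $MR[Z]$, so $A/tA=R(Z)$. We let $\pi$ be the quotient map.

Now suppose that $R$ is a domain. Then $t$ is a prime element of $A$, and $A[1/t]$ is a UFD because it is a localization of $D$. By (F5), $A$ is a UFD.

Finally, for $r\in M\setminus\{0\}$ let $p_r=w_{r,0}=r+tz_{r,1}$, so that $\pi(p_r)=r$. In $C$, the element $t$ is prime and does not divide $p_r$. So from an equation $t^jc=p_rc'$ in $C$ we obtain $c'\in t^jC$, and then $c\in p_rC$. That is, $p_rC=p_rD\cap C$. The $p_r$ are distinct variables of $D=C[1/t]$, so the ideals $p_rC$ are distinct prime ideals of $C$. They lie in $N\cap C$, and hence remain distinct and prime in $A$.
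\end{proof}

\section{Local Ring Construction}\label{rings}

In this section, we realize any finite poset with a greatest node in a local ring, with the correct coheights. Statements of this kind appear in \cite{DL} and \cite[Theorem 5.6]{BL}. Here the result follows from Theorem \ref{lift} and the usual fiber product, which joins two spectra along a closed subset.

\begin{theorem}\label{coheight}
Let $Y$ be a finite poset with a greatest node. Then there are a local ring $R$ containing $k$ and a saturated embedding $\psi:Y\longrightarrow\Spec(R)$ such that $\dim(R/\psi(y))=\dim(y^{\uparrow})$ for every $y\in Y$.
\end{theorem}

\begin{proof}
We induct on $|Y|$, taking $R=k$ if $|Y|=1$. Otherwise, let $x$ be a minimal node of $Y$, and let $y_1,\dots,y_m$ be the nodes that cover it, so that $m\geq1$. Let $S$ and $\sigma:Y\setminus\{x\}\longrightarrow\Spec(S)$ be given by the induction hypothesis, and put
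\[
I=\sigma(y_1)\cap\dots\cap\sigma(y_m).
\]
Theorem \ref{lift}, applied to $S/I$, gives a local domain $A$ and a surjection $\pi:A\longrightarrow S(Z)/IS(Z)$ with kernel $tA\neq(0)$. By Lemma \ref{variables}, we may replace $S$ by $S(Z)$ and each $\sigma(y)$ by $\sigma(y)S(Z)$. By flatness, this replaces $I$ by $IS(Z)$. So we may assume that $\pi$ maps $A$ onto $S/I$.

Consider the $k$-algebra
\[
R=\{(s,a)\in S\times A\mid s+I=\pi(a)\}.
\]
Both projections $R\longrightarrow S$ and $R\longrightarrow A$ are onto. Hence $S\times A$ is a Noetherian $R$-module, and so is its submodule $R$. If $(s,a)\in R$ and $s$ is a unit, then so is $a$, and $(s^{-1},a^{-1})\in R$. Thus the nonunits of $R$ form the inverse image of the maximal ideal of $S$, and $R$ is local.

For $y\neq x$, let $\psi(y)$ be the inverse image of $\sigma(y)$ in $R$. This is a saturated embedding of $Y\setminus\{x\}$ with the required coheights. Let $\psi(x)=I\times(0)$, the kernel of $R\longrightarrow A$. For $y\neq x$ we have $(0,t)\in\psi(y)\setminus\psi(x)$, so $\psi(y)\not\subseteq\psi(x)$. On the other hand,
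\[
\psi(x)\subseteq\psi(y)\iff I\subseteq\sigma(y)\iff y_i\leq y\text{ for some }i\iff x<y.
\]
So $\psi$ is a poset embedding.

The $y_i$ are pairwise incomparable, so the ideals $\sigma(y_i)/I$ are exactly the minimal prime ideals of $S/I\cong A/tA$. In $R/\psi(x)=A$ we have $\psi(y_i)/\psi(x)=\pi^{-1}(\sigma(y_i)/I)$, and this ideal has height one by (F4). Hence $\psi(y_i)$ covers $\psi(x)$, and $\psi$ is saturated. Again by (F4),
\[
\dim(R/\psi(x))=\dim(A)=1+\dim(S/I)=1+\max_i\dim(y_i^{\uparrow})=\dim(x^{\uparrow}).\qedhere
\]
\end{proof}

\section{Characterization of Dimension-Preserving Saturated Embeddings}\label{characterization}

We are ready to prove the theorem of Baron and Loepp, after which we give a corollary and an example. In a finite poset, a least (greatest) node is the same as a unique minimal (maximal) node, and condition (2) below is vacuous when $\dim(X)\leq1$. The statement is therefore equivalent to \cite[Theorem 8.1]{BL}.

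\begin{theorem}\label{main}
A finite poset $X$ has a dimension-preserving saturated embedding $\phi:X\longrightarrow\Spec(A)$ for some local UFD $A$ if and only if:
\begin{enumerate}
\item $X$ has a least node and a greatest node, and
\item every node of $X$ that covers a node of height one has height two.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=\dim(X)$, and suppose that $A$ and $\phi$ exist. A chain of length $n$ in $X$ maps to a chain of length $\dim(A)$, which must begin at $(0)$ and end at the maximal ideal. As $\phi$ is a poset embedding, the ends of the original chain are least and greatest in $X$. Now let $y$ cover a node $x$ of height one. Then $\phi(x)$ covers $(0)$, so $\phi(x)=pA$ for a prime element $p$. Since $\phi(y)$ covers $pA$, (F4) gives $\height(\phi(y))=2$. Thus $2\leq\height(y)\leq\height(\phi(y))=2$.

Conversely, assume (1) and (2). If $n\leq1$, then $X$ is a chain, and we take $A=k$ or $A=k[t]_{(t)}$. So let $n\geq2$. Write $0$ for the least node, $E$ for the set of nodes of height one, and $U$ for the set of nodes of height at least two. Let $Y=\{0\}\cup U$, and note that $Y$ contains the greatest node of $X$. A chain in $X$ meets $E$ at most once, while a longest chain in $Y$ can be lengthened in $X$ by inserting a node just above $0$. Hence $\dim(Y)=n-1$.

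Apply Theorem \ref{coheight} to $Y$ and factor out the prime ideal assigned to $0$. We obtain a local domain $(R,M)$ of dimension $n-1$ containing $k$, and a saturated embedding $\psi:Y\longrightarrow\Spec(R)$ with $\psi(0)=(0)$.

Let $e\in E$. If $u\in Y$ and $u\not>e$, then $\psi(u)$ contains none of the ideals $\psi(y)$ with $y>e$, and so it does not contain their intersection. By prime avoidance, there is an element $r(e)\in R$ such that
\begin{equation}\label{choice}
r(e)\in\psi(y)\iff e<y\qquad\text{for all }y\in Y.
\end{equation}
Taking $y$ to be the least and the greatest node shows that $r(e)\in M\setminus\{0\}$. The positive powers of $r(e)$ are therefore distinct, and they all satisfy \eqref{choice}. So we may choose the elements $r(e)$, $e\in E$, to be pairwise distinct.

Let $A$, $t$, $\pi$ and $p_r$ be given by Theorem \ref{lift} for $R$. Then $A$ is a local UFD, and $\dim(A)=\dim(R)+1=n$ by (F4) and Lemma \ref{variables}. Define $\phi:X\longrightarrow\Spec(A)$ by
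\[
\phi(x)=\begin{cases}
(0)&\text{if }x=0,\\
p_{r(x)}A&\text{if }x\in E,\\
\pi^{-1}\bigl(\psi(x)R(Z)\bigr)&\text{if }x\in U.
\end{cases}
\]
The nodes of $E$ go to distinct prime ideals of height one. By Lemma \ref{variables} and (F4), the restriction of $\phi$ to $U$ is a saturated embedding, and
\begin{equation}\label{heights}
\height(\phi(y))=\height(\psi(y))+1\geq2\qquad\text{for all }y\in U.
\end{equation}
For $e\in E$ and $y\in U$, it follows that $\phi(y)\not\subseteq\phi(e)$. Moreover, by (F2) and \eqref{choice},
\[
\phi(e)\subseteq\phi(y)\iff r(e)\in\psi(y)R(Z)\iff r(e)\in\psi(y)\iff e<y.
\]
Hence $\phi$ is a poset embedding.

Finally, suppose that $y$ covers $x$ in $X$. If $x\in U$, we have already seen that $\phi(y)$ covers $\phi(x)$. If $x=0$, then $y\in E$, and $\phi(y)$ covers $(0)$. If $x\in E$, then $\height(y)=2$ by (2), so $y$ covers $0$ in $Y$. Thus $\height(\psi(y))=1$, and $\height(\phi(y))=2$ by \eqref{heights}. So $\phi(y)$ covers the height one prime ideal $\phi(x)$. Therefore $\phi$ is a dimension-preserving saturated embedding.
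\end{proof}

The UFDs constructed in \cite{BL} contain $\mathbb{Q}$, and are uncountable when $\dim(X)\geq1$. Our proof has neither restriction.

\begin{corollary}
If $X$ satisfies the conditions of Theorem \ref{main}, then $A$ can be chosen to contain any given field $k$, and to be countable if $k$ is countable.
\end{corollary}

\begin{proof}
The field $k$ was arbitrary. In the proof of Theorem \ref{lift}, if $R$ is countable, then so are $Z$, $R(Z)$ and $A$. The UFD is obtained from $k$ by finitely many such steps, fiber products and quotients, or else it is $k[t]_{(t)}$.
\end{proof}

We close with an explicit noncatenary UFD that needs only Theorem \ref{lift}.

\begin{example}
Let $R=k[x,y,z]_{(x,y,z)}/(xy,xz)$. Its minimal prime ideals $(x)$ and $(y,z)$ have coheights two and one. Theorem \ref{lift} gives a local domain $A_1$ of dimension three, in which the prime ideal corresponding to $(y,z)$ has height one and coheight one. Applying the theorem to $A_1$ gives a local UFD $(A_2,M_2)$ of dimension four with a saturated chain $(0)\subsetneq tA_2\subsetneq P\subsetneq M_2$ of length three. So $A_2$ is not catenary.
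\end{example}

\begin{thebibliography}{99}

\bibitem{BL} D. Baron and S. Loepp, \emph{Dimension-preserving saturated embeddings of finite posets into the spectra of Noetherian UFDs}, arXiv:2507.03574 (2025).

\bibitem{Bonat} A. Bonat and S. Loepp, \emph{Noncatenary unique factorization domains}, arXiv:2402.16549 (2024).

\bibitem{CL} C. H. Colbert and S. Loepp, \emph{Every finite poset is isomorphic to a saturated subset of the spectrum of a Noetherian UFD}, arXiv:2206.02867 (2022).

\bibitem{Gluing} C. H. Colbert and S. Loepp, \emph{Gluing minimal prime ideals in local rings}, Comm. Algebra \textbf{51} (2023).

\bibitem{DL} A. M. de Souza Doering and Y. Lequain, \emph{The gluing of maximal ideals---spectrum of a Noetherian ring---going up and going down in polynomial rings}, Trans. Amer. Math. Soc. \textbf{260} (1980), 583--593.

\bibitem{GH} R. Gilmer and W. Heinzer, \emph{The Noetherian property for quotient rings of infinite polynomial rings}, Proc. Amer. Math. Soc. \textbf{76} (1979), 1--7.

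\bibitem{HRW} W. Heinzer, C. Rotthaus and S. Wiegand, \emph{Building Noetherian domains inside an ideal-adic completion}, in: Abelian Groups, Module Theory, and Topology, Lecture Notes in Pure and Appl. Math. 201, Dekker, New York, 1998.

\bibitem{HeitmannNoncatenary} R. C. Heitmann, \emph{Examples of noncatenary rings}, Trans. Amer. Math. Soc. \textbf{247} (1979), 125--136.

\bibitem{HeitmannUFD} R. C. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. \textbf{337} (1993), 379--387.

\bibitem{Matsumura} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, Cambridge, 1986.

\bibitem{Nagata} M. Nagata, \emph{On the chain problem of prime ideals}, Nagoya Math. J. \textbf{10} (1956), 51--64.

\bibitem{Ogoma} T. Ogoma, \emph{Non-catenary pseudo-geometric normal rings}, Japan. J. Math. (N.S.) \textbf{6} (1980), 147--163.

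\end{thebibliography}

\end{document}
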